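\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}

\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gth}{\theta}
\newcommand{\gk}{\kappa}
\newcommand{\gl}{\lambda}
\newcommand{\go}{\omega}
\newcommand{\FC}{\mathbb C}
\newcommand{\FD}{\mathbb D}
\newcommand{\FE}{\mathbb E}
\newcommand{\FK}{\mathbb K}
\newcommand{\FL}{\mathbb L}
\newcommand{\FP}{\mathbb P}
\newcommand{\FQ}{\mathbb Q}
\newcommand{\FR}{\mathbb R}
\newcommand{\FS}{\mathbb S}
\newcommand{\FT}{\mathbb T}
\newcommand{\pow}{\mathcal P}
\newcommand{\Ir}{\mathrm{Ir}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\res}{\mathord{\upharpoonright}}
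\newcommand{\seq}[1]{\langle #1\rangle}

\title{Irredundant subsets of full size in Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From three supercompact cardinals with two inaccessibles above them, we build a model of ZFC in which every infinite Boolean algebra $B$ has an irredundant subset of cardinality $|B|$, unless $|B|$ is the successor of a singular cardinal. In that remaining case $B$ has an irredundant subset $A$ with $|A|^+=|B|$ and $2^{|A|}=2^{|B|}$.

This strengthens the conclusion and weakens the hypothesis of a theorem of Cummings and Shelah \cite{CS}, who obtained $2^{|A|}=2^{|B|}$ for all $B$ from six supercompact cardinals. The combinatorics comes first and the large cardinal arguments are left to the end. The model is made by supercompact Radin forcing with Mitchell forcing interleaved.
\end{abstract}

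\section{Definitions and facts}

We work in ZFC. If $X$ is a subset of a Boolean algebra then $\seq{X}$ is the subalgebra it generates. The {\bf trace} of a set $b$ on an ordinal $\xi$ is $b\cap\xi$.

\begin{definition}
A family $\seq{b_i:i\in I}$ in a Boolean algebra is {\bf irredundant} if no $b_i$ lies in the subalgebra generated by the $b_k$ with $k\ne i$.
\end{definition}

This property is absolute between models of set theory. A family is irredundant as soon as some homomorphic image of it is, for example its family of traces on an ordinal.

\begin{definition}
For an infinite cardinal $\gl$, $\Ir(\gl)$ says that every Boolean algebra of cardinality $\gl$ has an irredundant subset of cardinality $\gl$.
\end{definition}

Rubin \cite{Ru} refuted $\Ir(\aleph_1)$ from $\diamondsuit$, and Todor\v cevi\'c \cite{To} showed that $\Ir(\aleph_1)$ is consistent. Monk \cite[Problem 28]{Mo} asks for a ZFC example of an algebra whose irredundance is less than its cardinality. Cummings and Shelah \cite{CS} get $\Ir(\gl)$ when $\gl$ is strong limit or a value of the continuum function, and in their model these are all limit cardinals. Their method produces free subsets in arbitrary algebras, so it cannot apply at cardinals such as $\aleph_2$ which carry J\'onsson algebras. We rely instead on the following property of Boolean algebras, which for $X=\{0\}$ is an argument of McKenzie.

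\begin{fact}\label{interp}
Let $X$ be a subset of a Boolean algebra and $\seq{b_i:i<\gamma}$ a sequence in it. Put $B_i=\seq{X\cup\{b_k:k<i\}}$. Suppose that for each $i$ we have $b_i\notin B_i$, and that whenever $a\le b_i\le c$ with $a,c\in B_i$ there is $x\in X$ with $a\le x\le c$. Then the sequence is irredundant.
\end{fact}

\begin{proof}
Suppose that $b_i\in\seq{X\cup\{b_k:k\in F\}}$, where $F$ is finite, $i\notin F$, and $F$ is minimal. Then $m=\max F$ is greater than $i$. Write $b_i=(e\wedge b_m)\vee(e'\wedge\neg b_m)$ with $e,e'$ generated by $X$ and the $b_k$ for $k\in F\setminus\{m\}$. The solutions $y$ of the equation $b_i=(e\wedge y)\vee(e'\wedge\neg y)$ form the interval from $e'\triangle b_i$ to $\neg(e\triangle b_i)$, whose endpoints are in $B_m$. So there is a solution in $X$, against the minimality of $F$.
\end{proof}

\begin{fact}\label{tame}
\begin{enumerate}
\item $\Ir(\gl)$ holds if $\gl$ is strong limit, including $\gl=\aleph_0$.
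\item Let $\gl$ be regular and uncountable, and let $B$ be a subalgebra of $\pow(\gl)$ of size $\gl$. If $B$ has fewer than $\gl$ traces on each $\xi<\gl$, then $B$ has an irredundant subset of size $\gl$.
\end{enumerate}
\end{fact}

\begin{proof}
The first part is well known, see \cite[Fact 2]{CS}. For the second, given $b_k$ for $k<i$, take $\xi<\gl$ meeting every nonempty set they generate. Let $b_i$ be the symmetric difference of two distinct members of $B$ with the same trace on $\xi$. Fact \ref{interp} applies with $X=\{\emptyset\}$.
\end{proof}

Every Boolean algebra of size $\gl$ embeds in $\pow(\gl)$. So the real problem is to deal with $\gl$ many subsets of a smaller cardinal.

\section{$\Ir(\gl,\nu)$}

We need a form of $\Ir(\gl)$ which survives Radin forcing. It will play the part that the free subset property plays in \cite{CS}. Let $\gl$ be regular and uncountable, and let $\nu<\gl$ be an infinite cardinal.

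\begin{definition}
$\Ir(\gl,\nu)$ is the following statement. Suppose that for each $s<\nu$ we have an injective sequence $\seq{b^s_\ga:\ga<\gl}$ in a Boolean algebra $B_s$. Then there is $I\in[\gl]^\gl$ such that, for each $s$, the family $\seq{b^s_\ga:\ga\in I}$ splits into three irredundant subfamilies.
\end{definition}

The splitting may depend on $s$. Clearly $\Ir(\gl,\nu)$ implies $\Ir(\gl)$. Recall that a poset is {\bf $\nu$-centred} if it is the union of $\nu$ sets, each of whose finite subsets has a lower bound.

\begin{fact}\label{centred}
$\nu$-centred forcing preserves $\Ir(\gl,\nu)$.
\end{fact}

\begin{proof}
Cover the nonzero part of the completion of the forcing by ultrafilters $u_i$ for $i<\nu$. Let $\dot B_s$ and $\dot b^s_\ga$ name an instance of the problem. Let $B_{s,i}$ be the Boolean algebra of names for elements of $\dot B_s$, where two names are identified if the truth value of their equality is in $u_i$. The $\dot b^s_\ga$ are distinct in $B_{s,i}$. Apply $\Ir(\gl,\nu)$ to these algebras to get $I$.

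Let $F\subseteq I$ be finite. The assertion that $\seq{\dot b^s_\ga:\ga\in F}$ splits into three irredundant subfamilies is a finite Boolean combination of equations. It holds in each $B_{s,i}$, so its truth value is in every $u_i$ and must be $1$. By compactness the whole family indexed by $I$ splits in the extension.
\end{proof}

Examples of centred posets come from a theorem of Engelking and Kar\l owicz.

\begin{fact}[\cite{EK}]\label{EK}
If $\rho$ is regular and $\nu^{<\rho}=\nu$, there are $\nu$ functions from $2^\nu$ to $\nu$ such that every partial function from $2^\nu$ to $\nu$ of size less than $\rho$ is contained in one of them.
\end{fact}

\section{Finding irredundant subsets}

\subsection{Two combinatorial properties}

We keep $\gl$ and $\nu$ as in the last section, except that $\nu=1$ is now allowed.

\begin{definition}
$\Phi(\gl,\nu)$ says: given $\xi<\gl$ and sets $t^s_\ga\subseteq\xi$ for $s<\nu$ and $\ga<\gl$, there are $I\in[\gl]^\gl$ and a set $Z$ of size less than $\gl$ such that, for each $s$, the family $\seq{t^s_\ga:\ga\in I,\ t^s_\ga\notin Z}$ splits into two irredundant subfamilies.
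\end{definition}

\begin{definition}
$\Psi(\gl,\nu)$ says: given sets $b^s_\ga\subseteq\gl$ for $s<\nu$ and $\ga<\gl$, there are $\xi<\gl$ and $X\subseteq\pow(\gl)$ of size less than $\gl$ with the following property. For every $\eta<\gl$ and every $Z\subseteq\pow(\xi)$ of size less than $\gl$ there is $\ga>\eta$ such that, for all $s$,
\[
 b^s_\ga\cap\eta\in\{x\cap\eta:x\in X\}\qquad\text{or}\qquad b^s_\ga\cap\xi\notin Z .
\]
\end{definition}

\begin{lemma}\label{comb}
$\Phi(\gl,1)$ implies $\Ir(\gl)$. For infinite $\nu$, $\Phi(\gl,\nu)$ and $\Psi(\gl,\nu)$ together imply $\Ir(\gl,\nu)$.
\end{lemma}

\begin{proof}
The first assertion follows from Fact \ref{tame}. For the second we may assume that $b^s_\ga\subseteq\gl$. Take $\xi$ and $X$ from $\Psi$.

We choose an increasing sequence $\seq{\ga_i:i<\gl}$. At step $i$ let $A_i$ be the algebra generated by $X$ and all $b^s_{\ga_k}$ with $s<\nu$ and $k<i$. Take $\eta_i$ above the earlier $\ga_k$, so large that it meets every nonempty member of $A_i$ and that $b^s_\ga\notin A_i$ for all $s$ and all $\ga>\eta_i$. Let $\ga_i$ be given by $\Psi$ for $\eta_i$ and the set of traces of $A_i$ on $\xi$.

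Call $i$ {\it tame} for $s$ if $b^s_{\ga_i}\cap\eta_i=x\cap\eta_i$ for some $x\in X$. Suppose this is so, and that $a\subseteq b^s_{\ga_i}\subseteq c$ with $a,c\in A_i$. Then $a\setminus x$ and $x\setminus c$ are members of $A_i$ which miss $\eta_i$, so $a\subseteq x\subseteq c$. By Fact \ref{interp} the tame indices give an irredundant family.

Now apply $\Phi$ to the sets $t^s_i=b^s_{\ga_i}\cap\xi$, obtaining $I$ and $Z$. For fixed $s$, the indices which are not tame have distinct $t^s_i$. So after removing fewer than $\gl$ points from $I$, we have $t^s_i\notin Z$ whenever $i\in I$ is not tame for $s$. These indices supply the other two irredundant families, and $\{\ga_i:i\in I\}$ is as required.
\end{proof}

\subsection{Algebras of size $\aleph_1$}

We will get $\Ir(\aleph_1)$ by c.c.c.\ forcing. Since $\Ir(\aleph_2)$ must hold afterwards, we need more information about the forcing than the consistency result of \cite{To} gives. The posets below come from Szentmikl\'ossy's work on compact S-spaces \cite{Sz}.

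Following Chodounsk\'y and Zapletal, $\FP$ is {\bf Y-c.c.}\ if for every countable $M\prec H(\chi)$ containing $\FP$ (with $\chi$ large) and every $q\in\FP$, there is a filter $F\in M$ on $RO(\FP)$ which contains all members of $RO(\FP)\cap M$ above $q$.

\begin{fact}\label{Y}
\begin{enumerate}
\item Y-c.c.\ implies c.c.c., and is preserved by finite support iteration.
\item Y-c.c.\ forcing adds no new subset of $\go_1$ all of whose proper initial segments are in the ground model $V$.
\item If $b\subseteq\go$ is added by Y-c.c.\ forcing, there is a countable $Y\in V$ such that whenever $a\subseteq b\subseteq c$ with $a,c\in V$, some $y\in Y$ has $a\subseteq y\subseteq c$.
\end{enumerate}
\end{fact}

\begin{proof}
The first two parts are proved in \cite{CZ}. For the third, take $M$ containing a name $\dot b$. Let $Y$ consist of the sets $y_F=\{n:\|n\in\dot b\|\in F\}$ for filters $F\in M$. If $q$ forces $a\subseteq\dot b\subseteq c$ and $F$ is the filter given for $q$, then $a\subseteq y_F\subseteq c$.
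\end{proof}

\begin{definition}
Let $\vec A=\seq{A_\gb:\gb<\go_1}$ be a sequence of countable subsets of $\go_1$, and write $A_G=\bigcup_{\gb\in G}A_\gb$. The poset $\FS(\vec A)$ consists of all pairs $(F,G)$ of finite subsets of $\go_1$. We put $(F',G')\le(F,G)$ if $F'\supseteq F$, $G'\supseteq G$, and $F'\setminus F$ is disjoint from $A_G$.
\end{definition}

\begin{lemma}\label{omega1}
\begin{enumerate}
\item If $\FS(\vec A)$ is c.c.c.\ then it is Y-c.c.
\item If $|B|=\aleph_1$ and $B$ has no uncountable irredundant subset, then some c.c.c.\ poset $\FS(\vec A)$ adds one.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following statement.
\begin{enumerate}
\item[$(\dagger)$] Every uncountable family of pairwise disjoint finite subsets of $\go_1$ has a countable subfamily such that each $A_G$, for $G$ finite, is disjoint from one of its members.
\end{enumerate}
If $\{F_\gd:\gd<\go_1\}$ is a counterexample, choose $G_\gd$ so that $A_{G_\gd}$ meets $F_\gamma$ for all $\gamma<\gd$. The conditions $(F_\gd,G_\gd)$ then form an antichain. So c.c.c.\ implies $(\dagger)$.

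We show that $(\dagger)$ implies Y-c.c., by the largeness method of \cite{CZ}. Fix a finite set $F_0$. Call a regular open set $O$ {\it large} if for every countable $a$ there is $(F,G)\in O$ with $F\supseteq F_0$ and $(F\setminus F_0)\cap a=\emptyset$. Let $O$ and $O'$ be large and let $a$ be countable. We can find a countable set $O_0\subseteq O$ of witnesses for $a$ such that every $A_{G'}$ misses $F\setminus F_0$ for some $(F,G)\in O_0$. Indeed, either one witness has $F=F_0$, or there are uncountably many witnesses with the sets $F\setminus F_0$ disjoint and $(\dagger)$ applies. Take $(F',G')\in O'$ which is a witness for $a\cup\bigcup\{A_G:(F,G)\in O_0\}$. Then take $(F,G)\in O_0$ with $F\setminus F_0$ disjoint from $A_{G'}$. The condition $(F\cup F',G\cup G')$ extends both, and is a witness for $a$ in $O\cap O'$. So the large sets are closed under intersection. Given $M$ and $q=(F,G)$, put $F_0=F\cap M$. By elementarity every regular open $O\in M$ containing $q$ is large. This proves the first part.

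For the second part choose $b_\ga\notin\seq{\{b_\gb:\gb<\ga\}}$ for $\ga<\go_1$. We may assume that these generate $B$. Choose ultrafilters $p_\ga,q_\ga$ which agree on each earlier $b_\gb$ and are separated by $b_\ga$. Let $A_\gb\subseteq\gb+1$ be the set of $\ga$ such that $b_\gb$ separates $p_\ga$ from $q_\ga$.

The Stone space $K$ of $B$ has no uncountable discrete subspace, because clopen sets isolating all but one of the points of such a subspace would be irredundant. By theorems of Arhangel'ski\u\i\ and Malyhin (see \cite{Ju}), all finite powers of such a compact space are countably tight. To verify $(\dagger)$ we may assume that the finite sets all have size $n$. Each of them gives a point of $(K^2)^n$, namely its tuple of pairs $(p_\ga,q_\ga)$. Each element of $B$ separates only countably many of these pairs, so a complete accumulation point $z$ of the tuples has all $n$ coordinates on the diagonal. Now $z$ is in the closure of countably many tuples. For each finite $G$, the tuples in which no pair is separated by any $b_\gb$ with $\gb\in G$ form a neighbourhood of $z$. Thus $(\dagger)$ holds.

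So $\FS(\vec A)$ is c.c.c. It adds an uncountable set which has finite intersection with every $A_\gb$. By the free set theorem for mappings with finite values, this set has an uncountable subset $I$ with $\ga\notin A_\gb$ for distinct $\ga,\gb\in I$. The pairs $(p_\ga,q_\ga)$ show that $\seq{b_\ga:\ga\in I}$ is irredundant.
\end{proof}

A {\bf special iteration} is a finite support iteration of c.c.c.\ posets of the form $\FS(\vec A)$. We take its conditions to be finite functions whose values are pairs of finite subsets of $\go_1$. By Fact \ref{EK}, a special iteration of length at most $2^{\aleph_1}$ is $\aleph_1$-centred. By Lemma \ref{omega1} and the usual bookkeeping, some special iteration of length $2^{\aleph_1}$ forces $\Ir(\aleph_1)$.

A nice name for the sequence $\vec A$ used at stage $i$ mentions at most $\aleph_1$ earlier coordinates. Call a set $a$ of coordinates {\bf closed} if it contains these coordinates whenever it contains $i$.

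\begin{fact}\label{reorder}
If $\FS$ is a special iteration and $a$ is closed, then $\FS\res a$ is a special iteration, and $\FS$ is equivalent to $\FS\res a$ followed by a special iteration.
\end{fact}

\begin{proof}
We use induction on the length. The poset at a stage $i\in a$ already belongs to the extension by $\FS\res(a\cap i)$, so it commutes with the iteration of the earlier posets outside $a$. At limit stages both sides are direct limits. In the new order each iterand is c.c.c., because $\FS$ is.
\end{proof}

\section{Mitchell forcing}

In this section we show that Mitchell's collapse gives $\Phi$, and that $\Phi$ is not disturbed by the other forcing which we will have to do. A poset is $\gth$-closed if descending sequences of length less than $\gth$ have lower bounds, and $\gth$-dense if it adds no sequences of ordinals of length less than $\gth$. We write $V[\FP]$ for a generic extension by $\FP$.

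\begin{fact}\label{tools}
Let $\gth$ be regular and uncountable.
\begin{enumerate}
\item (Easton's lemma) If $\FE$ is $\gth$-c.c.\ and $\FT$ is $\gth$-closed, then $\FE$ is $\gth$-c.c.\ in $V[\FT]$ and $\FT$ is $\gth$-dense in $V[\FE]$.
\item (Term forcing) A poset which is $\gth$-closed in a generic extension of $V$ is, in that extension, a projection of a poset which is $\gth$-closed in $V$.
\item (Absorption) If $\FD$ is $\gth$-closed and $|\FD|\le\chi=\chi^{<\gth}$, where $\chi>\gth$, then $\FD\times\Col(\gth,\chi)$ is equivalent to $\Col(\gth,\chi)$.
\item If $\FE\times\FE$ is $\gth$-c.c.\ then $\FE$ adds no new subset of $\gth$ all of whose proper initial segments are in $V$.
\end{enumerate}
\end{fact}

See \cite{Cu} for the first three parts and \cite{Un2} for the last.

\begin{definition}
Let $\FK$ be $\gl$-c.c.\ in $V$, with $\gl$ regular and uncountable. A generic extension $W$ of $V[\FK]$ is {\bf $\gl$-mild over $V[\FK]$} if $W$ has a generic extension of the form $V[\FK\times\FD]$, where $\FD$ is $\gl$-closed in $V$.
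\end{definition}

In this situation $W$ and $V[\FK]$ have the same ${<}\gl$-sequences of ordinals, and $\gl$ is regular in $W$. If $\FK\times\FE$ is $\gl$-c.c.\ in $V$ then $\FE$ is $\gl$-c.c.\ in $W$. By term forcing, mildness persists when we force over $W$ with a poset which is $\gl$-closed in some model between $V$ and $W$.

The next lemma is Silver's splitting argument, as adapted by Unger \cite{Un1}.

\begin{lemma}\label{split}
Let $\gth$ be regular and $\go\le\nu<\gth$. Let $\FE$ be $\gth$-c.c.\ and $\FT$ be $\gth$-closed in $V$. The following hold in $V[\FE]$.
\begin{enumerate}
\item Suppose that $|J|<\gth$, and that $t\in\FT$ forces each $\dot b^s$, for $s\in J$, to be a subset of an ordinal $\rho$ which is not in $V[\FE]$. Then there are $t_r\le t$ for $r\in({}^\nu2)^V$, and $a_u\in[\rho]^{<\gth}$ for $u\in({}^{<\nu}2)^V$, with this property: if $r$ and $r'$ split at $u$ and $s\in J$, then $t_r$ and $t_{r'}$ decide ``$\zeta\in\dot b^s$'' in opposite ways for some $\zeta\in a_u$.
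\item If $|Z|<|({}^\nu2)^V|$ then $\FT$ adds no new function from $\gth$ to $2$ with all its proper initial segments in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in $V$, below a condition of $\FE$ which forces the hypotheses with $J$ a fixed ordinal. Let $t^0,t^1\le t$, $s\in J$ and $e\in\FE$. Since $\dot b^s$ is new, there are $e'\le e$, $\zeta$, and two extensions of $t^0$ which together with $e'$ decide ``$\zeta\in\dot b^s$'' in opposite ways. Extend $(e',t^1)$ to decide this statement, and replace $t^0$ by the extension which disagrees. Repeat with $e$ incompatible with all the conditions of $\FE$ obtained so far, taking lower bounds in $\FT$ at limits. In fewer than $\gth$ steps we have a maximal antichain.

Doing this for each $s$ in turn, we split any condition below $t$ into two which are forced to disagree about every $\dot b^s$, within one set of size less than $\gth$. Iterating the splitting along ${}^{\le\nu}2$ proves the first part.

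For the second part, apply the first to a name for a new function. Choose $\epsilon_r<\gth$ above all the sets $a_{r\res i}$, and extend $t_r$ to decide the restriction of the function to $\epsilon_r$. Distinct $r$ give distinct members of $Z$, a contradiction.
\end{proof}

We use the following version of the forcing from \cite{Mi}. Let $\nu<\gth<\gl$ with $\gth$ regular and $\gl$ inaccessible. Let $\FC$ be $\Add(\nu,\gl)$ as computed in some inner model, and assume that $\FC$ is $\gth$-c.c. Let $\ell:\gl\to\gl$ satisfy $\ell(\gb)\ge\gb$. Call $\gb\in(\gth,\gl)$ {\it active} if it is a strong limit cardinal closed under $\ell$.

\begin{definition}
We define $\FR\res\gd$ for $\gd\le\gl$ by recursion. A condition is a pair $(c,f)$, where $c\in\FC\res\gd$, $f$ is a function on fewer than $\gth$ active ordinals below $\gd$, and $f(\gb)$ is a nice $\FR\res\gb$-name for a condition in $\Col(\gth,\ell(\gb))$. We put $(c',f')\le(c,f)$ if $c'\le c$, $\dom f'\supseteq\dom f$, and $(c',f')\res\gb\Vdash f'(\gb)\le f(\gb)$ for all $\gb\in\dom f$. Finally $\FR(\FC,\gth,\gl,\ell)=\FR\res\gl$.
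\end{definition}

The properties we need are the standard ones (see \cite{Ab,CF}).
\begin{enumerate}
\item[M1.] $\FR$ is $\gl$-Knaster and is contained in $V_\gl$. It preserves $\gth$ and forces $\gl=\gth^+$.
\item[M2.] $\FR$ projects onto $\FC$, and the identity map is a projection from $\FC\times\FT$ onto $\FR$. Here the {\it term part} $\FT$ consists of the second coordinates, with $f'(\gb)\le f(\gb)$ required to be forced by the trivial condition. $\FT$ is $\gth$-directed closed, lower bounds being given by names for unions.
\item[M3.] In $V[\FR\res\gd]$ the rest of $\FR$ is equivalent to the forcing defined in the same way on $[\gd,\gl)$. It is therefore a projection of $\FC\res[\gd,\gl)\times\FT^\gd$, where $\FT^\gd$ is $\gth$-closed in $V[\FR\res\gd]$. If $\gd$ is active then $\Col(\gth,\ell(\gd))$ is a factor of $\FT^\gd$.
\end{enumerate}

For the next lemma suppose that $V$ is an extension of a model $V_0$ by forcing of size less than $\gl$. A {\it Cohen poset} is a finite product of posets $\Add(\rho,\gamma)$ with $\rho<\gl$, each computed in some model between $V_0$ and $V$. The irredundant sets will come from mutually generic Cohen sets. For a related result about families of size $2^{\aleph_0}=\aleph_2$ see Hida and Koszmider \cite{HK}.

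\begin{lemma}\label{robust}
Let $\FR=\FR(\FC,\gth,\gl,\ell)$. Suppose that $\FC$, $\FC^-$ and $\FC^+$ are Cohen posets, $\FC\times\FC^-$ is $\gth$-c.c., and $\FC^+$ is $\gth$-closed. Let
\[
 \FK=(\FR\times\FC^-\times\FC^+)*\dot\FL,
\]
where $\FL$ is forced to be $\gth$-c.c.\ and of size less than $\gl$. If $W$ is $\gl$-mild over $V[\FK]$, then in $W$ the cardinal $\gth$ is regular, $\gl=\gth^+$, and $\Phi(\gl,\sigma)$ holds for $1\le\sigma<\gth$. In particular $\Ir(\gl)$ holds in $W$.
\end{lemma}

\begin{proof}
Let $\hat\FC=\FC\times\FC^-\times\FC^+$. It is $\chi_0$-Knaster for some regular $\chi_0<\gl$. By the $\gl$-c.c.\ we may assume that $\FL$ lies in the extension by $\FR\res\gd_0$ and $\hat\FC\res a_0$, where $\gd_0<\gl$ and $a_0\in V_0$ is a set of fewer than $\gl$ coordinates. For $\gd_0\le\gd<\gl$ and $a_0\subseteq a\in V_0$, let $W(\gd,a)$ be the extension of $V$ by the generics for $\FR\res\gd$, $\hat\FC\res a$ and $\FL$. Write $W(\gd)$ when $a$ is the set of all coordinates. We have:
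\begin{enumerate}
\item[(i)] If $|a|<\gl$ then $W(\gd,a)$ has fewer than $\gl$ subsets of $\gth$.
\item[(ii)] A set of ordinals in both $W(\gd,a)$ and $W(\gd,a')$ is in $W(\gd,a\cap a')$, by mutual genericity.
\item[(iii)] For each $\gd$ there is $\chi<\gl$ such that every subset of $\gth$ in $W(\gd)$ lies in some $W(\gd,a)$ with $|a|^{V_0}\le\chi$, by the chain condition.
\end{enumerate}

The model $V'=V[\FR\res\gd\times\FC^+]$ is $\gth$-mild over $V[\FC\res\gd]$. So $\FT^\gd$ is $\gth$-closed in $V'$, and $W(\gd)$ is an extension of $V'$ by the $\gth$-c.c.\ forcing $(\FC\res[\gd,\gl)\times\FC^-)*\dot\FL$. By M3, $V[\FK]\subseteq W(\gd)[\FT^\gd]$. It follows that all ${<}\gth$-sequences of ordinals of $W$ are in $W(\gd)$, that $\gth$ is regular in $W$, and that $\gl=\gth^+$ there.

\begin{claim}\label{branches}
If $Z\in W$ is a set of fewer than $\gl$ members of ${}^{<\gth}2$, then for some $\gd<\gl$ the model $W(\gd)$ contains every $t\in({}^\gth2)^W$ whose proper initial segments are in $Z$.
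\end{claim}

\begin{proof}
Take an active $\gb$ above $\gd_0$, $\chi_0$ and $|\FL|$ with $Z\in W(\gb)$. Let $\gd=|\FR\res(\gb+1)|^+$, computed in $V$. No ordinal in $(\gb,\gd)$ is active, so $W(\gd)$ is a $\gd$-c.c.\ extension of $V$. In $V'$ there are $\gd$ many subsets of $\nu$, while $|Z|\le\gth$ in $W(\gd)$ if $\gb$ is large enough. Now apply Lemma \ref{split}(2) over $V'$.
\end{proof}

\begin{claim}\label{delta}
Let $\chi<\gl$, and let $\seq{a_\gamma:\gamma<\gl}\in W$ be a sequence of sets from $V_0$, each of size at most $\chi$ there. Then there are $y\in V_0$ of size at most $\chi$ and $I\in[\gl]^\gl\cap W$ such that the sets $a_\gamma\setminus y$ for $\gamma\in I$ are pairwise disjoint.
\end{claim}

\begin{proof}
Let $W\subseteq V[\FD][\FK]$ witness mildness. In $V[\FD]$ the cardinal $\gl$ is inaccessible and $\FK$ is $\gl$-c.c. Below any condition of $\FK$ we can choose conditions deciding the $a_\gamma$, thin them out so that the values form a $\Delta$-system, and force that $\gl$ many of them are in the generic. So in $V[\FD][\FK]$ some $\gl$ many $a_\gamma$ form a $\Delta$-system. Its root $y$ is in $V_0$. Every set of size less than $\gl$ is then disjoint from $a_\gamma\setminus y$ for unboundedly many $\gamma$, and we can construct $I$ by recursion in $W$.
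\end{proof}

Now let the sets $t^s_\ga$ be given in $W$. We may regard them as functions from $\gth$ to $2$. Let $Z_\gamma$ be the set of proper initial segments of the $t^s_\ga$ with $s<\sigma$ and $\ga<\gamma$. Let $\rho(\ga,s)$ be the least $\gamma$ such that $Z_\gamma$ contains all proper initial segments of $t^s_\ga$. By Fodor's lemma on the points of cofinality $\gth$, there is $\gamma_0$ such that unboundedly many $\ga>\gamma_0$ satisfy
\[
 \forall s<\sigma\ \ \bigl(\rho(\ga,s)\le\gamma_0\ \text{ or }\ \rho(\ga,s)\ge\ga\bigr).
\]
Choose an increasing sequence of such ordinals $\ga_\gamma>\gamma$. Call $(\gamma,s)$ {\it long} if $\rho(\ga_\gamma,s)\le\gamma_0$, and {\it short} otherwise. For each $\gamma$ there is $\epsilon<\gth$ such that $t^s_{\ga_\gamma}\res\epsilon\notin Z_\gamma$ whenever $(\gamma,s)$ is short. We keep only $\gl$ many $\gamma$ with the same $\epsilon$. Put $u^s_\gamma=t^s_{\ga_\gamma}$ for long pairs, and $u^s_\gamma=t^s_{\ga_\gamma}\res\epsilon$ for short pairs.

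Take $\gd$ from Claim \ref{branches} for $Z_{\gamma_0}$. Each $u^s_\gamma$ is in $W(\gd)$, and hence so is each sequence $\seq{u^s_\gamma:s<\sigma}$. By (iii) this sequence is in $W(\gd,a_\gamma)$ with $|a_\gamma|^{V_0}\le\chi$. Take $y$ and $I$ from Claim \ref{delta}, with $y\supseteq a_0$. Let $Z$ be the set of members of ${}^{\le\gth}2$ in $W(\gd,y)$. By (i) we have $|Z|<\gl$, so $Z\cap\bigcup_\gamma Z_\gamma$ is contained in a single $Z_\gamma$. After removing an initial segment of $I$, we therefore have $u^s_\gamma\notin Z$ for all short pairs with $\gamma\in I$.

Fix $s$, and divide the $\gamma\in I$ with $t^s_{\ga_\gamma}\notin Z$ into two classes according as $(\gamma,s)$ is long or short. Suppose that $u^s_\gamma$ is a Boolean combination of $u^s_{\gamma_1},\dots,u^s_{\gamma_n}$, for other members $\gamma_1,\dots,\gamma_n$ of its class. Then it lies in both $W(\gd,y\cup a_\gamma)$ and $W(\gd,y\cup a_{\gamma_1}\cup\dots\cup a_{\gamma_n})$. By (ii) it is in $Z$, which is false. So each class gives an irredundant family of $u^s_\gamma$, and hence of $t^s_{\ga_\gamma}$.
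\end{proof}

\section{Preparing the ground model}

Our plan is to put a finite block of Mitchell collapses above a supercompact cardinal $\gk$, and to reflect it to many smaller cardinals. Radin forcing will choose a closed unbounded set of these cardinals, and one more Mitchell collapse will join each chosen block to the next.

We start in a model $V_0$ with inaccessible cardinals $\gk<\gl_0<\dots<\gl_5$, of which $\gk$, $\gl_2$ and $\gl_3$ are supercompact. For $k=2,3$ a Laver function \cite{La} gives $\ell_k:\gl_k\to\gl_k$, with $\ell_k(\gb)\ge\gb$, such that $j(\ell_k)(\gl_k)=\gl_5$ for some $\gl_5$-supercompactness embedding $j$ with critical point $\gl_k$. For the other $k$ let $\ell_k$ be the identity. Let $N$ be the extension of $V_0$ by Laver's indestructibility iteration for $\gk$.

\subsection{The block above $\gk$}

The block is a finite version of the iteration of Cummings and Foreman \cite{CF}, with some extra Cohen sets. Put $\gl_{-1}=\gk$ and $N_{-1}=N_0=N$. For $1\le k\le5$ let
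\[
 \FC_k=\Add(\gl_{k-2},\gl_k)^{N_{k-2}},\qquad
 \FR_k=\FR(\FC_k,\gl_{k-1},\gl_k,\ell_k)^{N_{k-1}},\qquad
 N_k=N_{k-1}[\FR_k].
\]
Let $\FE=\Add(\gk,\gl_3)^N$. The {\bf block} on $\gk,\gl_0,\dots,\gl_5$ is $(\FR_1*\dots*\FR_5)\times\FE$. It is $\gk$-directed closed in $N$. From now on $V=N_5[\FE]$.

The definition makes sense because $\FC_k\times\FE$ is $\gl_{k-1}$-c.c.\ in $N_{k-1}$. This is clear for $k=1$. For $k>1$ it holds because $\FR_{k-1}\times\FC_k\times\FE$ is $\gl_{k-1}$-Knaster in $N_{k-2}$. The same argument works if the Cohen posets are given more coordinates.

By M2, for $1\le k\le 5$,
\begin{equation}\label{mild}
 V\text{ is $\gl_k$-mild over }N_{k-1}[\FR_k\times\FC_{k+1}\times\FE],
\end{equation}
where $\FC_6$ is trivial. Similarly $V$ is $\gl_0$-mild over $N[\FC_1\times\FE]$. We will prove that $V$ has the following properties.
\begin{enumerate}
\item[K1.] $\gl_0,\dots,\gl_5$ are consecutive cardinals, and $2^\gk=2^{\gl_1}=\gl_3$.
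\item[K2.] $\Ir(\gl_2,\gl_0)$ and $\Ir(\gl_3,\gl_1)$ hold.
\item[K3.] $\Col(\go,\gl_0)$ followed by any special iteration forces $\Ir(\gl_2)$.
\end{enumerate}

K1 follows from M1 and mildness. Note that all subsets of $\gl_1$ are added over $N_1$ by a $\gl_2$-c.c.\ forcing of size $\gl_3$.

For the rest we use a generic embedding, as in \cite{Ab,CF}. Fix $k\in\{2,3\}$, and put
\[
 \nu=\gl_{k-2},\qquad\gth=\gl_{k-1},\qquad\gl=\gl_k,\qquad U=N_k[\FR_{k+1}\times\FC_{k+2}].
\]
By (\ref{mild}) every subset of $\gl$ in $V$ is in $U[\FE]$. The embedding chosen for $\ell_k$ lifts through small forcing to $j:N_{k-1}\to M$, where $M$ is closed under $\gl_5$-sequences. The posets $j(\FC_k)$ and $j(\FC_{k+1})$ are just $\FC_k$ and $\FC_{k+1}$ with more coordinates. Identifying each of the latter with its pointwise image, we write $j(\FC_k)=\FC_k\times\FC^*$ and $j(\FC_{k+1})=\FC_{k+1}\times\FC^{**}$.

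The model $U[\FC^{**}]$ is $\gth$-mild over $N_{k-1}[\FC_k]$. So it has the same ${<}\gth$-sequences of ordinals as $N_k$, and $\FC^*\times j(\FE)$ is $\gth$-c.c.\ in it. Also $U$ is $\gl$-mild over $N_{k-1}[\FR_k\times\FC_{k+1}]$, so the square of $\FC^*\times\FC^{**}\times j(\FE)$ is $\gl$-c.c.\ in $U$.

\begin{lemma}\label{lift}
There is $\FT\in U$, which is $\gth$-closed in $U[\FC^{**}]$, such that $j$ lifts to $U$ in $U[\FC^*\times\FC^{**}\times\FT]$.
\end{lemma}

\begin{proof}
Let $\FT'$ be the term part of $\FR_{k+1}$. Let $\FT_1$ be the quotient of $\FC_{k+1}\times\FT'$ by the generic for $\FR_{k+1}$; it consists of the pairs $(c,f)$ in that generic, with the product order. A descending sequence in $\FT_1$ of length less than $\gth$ from $U[\FC^{**}]$ lies in $N_k$. Its first coordinates have a lower bound $c$ in the Cohen generic, since $\FC_{k+1}$ is separative and is $\gth$-dense over $N_k$. Let $f$ name the unions of the second coordinates. Each $f(\gb)$ is realised as a member of the collapsing generic at $\gb$, so $(c,f)\in\FT_1$. Thus $\FT_1$ is $\gth$-closed in $U[\FC^{**}]$. We have
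\[
 U[\FT_1]=N_k[\FD\times\FC_{k+1}],\qquad\text{where }\FD=\FT'\times\FC_{k+2}.
\]
In $N_k$ the poset $\FD$ is $\gl$-directed closed and has size at most $\gl_5$. It belongs to $M[\FR_k]$, which is closed under $\gl_5$-sequences in $N_k$.

By M3 and absorption, in $M[\FR_k]$ the rest of $j(\FR_k)$ is a projection of a forcing equivalent to $\FD\times\FT_2\times\FC^*$, with $\FT_2$ being $\gth$-closed. Moreover the generic $d$ for $\FD$ can be recovered from the resulting generic for $j(\FR_k)$. So forcing with $\FT_2\times\FC^*$ over $U[\FT_1]$ lifts $j$ to $N_k$, and $j[d]\in j(N_k)$. As $j(\gl)>\gl_5$, the set $j[d]$ has a lower bound in $j(\FD)$. By term forcing there is a $\gth$-closed $\FT_3\in M[\FR_k]$ which adds a generic for $j(\FD)$ below that bound. This lifts $j$ to $N_k[\FD]$. Finally $\FC^{**}$ completes the generic for $\FC_{k+1}$ to one for $j(\FC_{k+1})$, which lifts $j$ to $U[\FT_1]$.

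Take $\FT=\FT_1\times\FT_2\times\FT_3$ and restrict $j$ to $U$. The last two factors are $\gth$-closed in $N_k$, hence in $U[\FC^{**}]$.
\end{proof}

\begin{proof}[Proof of K2]
By Lemma \ref{robust}, $\Phi(\gl,\nu)$ holds in $U$. We check $\Psi(\gl,\nu)$ there. Given the sets $b^s_\ga$, let $b^s$ be the trace on $\gl$ of the entry with index $\gl$ in $j(\seq{b^s_\ga:\ga<\gl})$.

Work in $U'=U[\FC^{**}][\FC^*]$. Since $\FT$ adds no $\nu$-sequences to $U'$, some $t\in\FT$ decides the set $J=\{s:b^s\notin U'\}$ and the value of $b^s$ for every $s\notin J$. By the $\gl$-c.c.\ there is $X\in U$ of size less than $\gl$, with $X\subseteq\pow(\gl)$, containing all those $b^s$ which are in $U$. By Fact \ref{tools}(4) there is $\xi<\gl$ such that $b^s\cap\xi\notin U$ whenever $b^s\in U'\setminus U$.

Let $\nu_0\le\nu$ be least with $2^{\nu_0}\ge\gl$ in $U[\FC^{**}]$. Apply Lemma \ref{split}(1) over that model, with a tree of height $\nu_0$, to the $b^s$ for $s\in J$. This gives at least $\gl$ conditions $t_r\le t$. There are fewer than $\gl$ sets $a_u$, so we may assume that they are all contained in $\xi$.

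Let $\eta$ and $Z$ be given in $U$. For each $s\in J$ and $z\in Z$, at most one $t_r$ has an extension forcing $b^s\cap\xi=z$. So some $t_r$ forces $b^s\cap\xi\notin Z$ for all $s\in J$. Force below this condition. Then for every $s$, either $b^s\in X$ or $b^s\cap\xi\notin Z$. The embedding $j$ fixes $Z$ and $\{x\cap\eta:x\in X\}$, so $\ga=\gl$ satisfies the requirement of $\Psi$ in $j(U)$. By elementarity some $\ga$ satisfies it in $U$.

By Lemma \ref{comb}, $\Ir(\gl,\nu)$ holds in $U$. An instance of it in $V$ is coded by a subset of $\gl$, and so lies in the extension of $U$ by $\gl$ coordinates of $\FE$. In $U$ we have $\nu^{<\gk}=\nu$ and $2^\nu\ge\gl$, so that forcing is $\nu$-centred by Fact \ref{EK}. Fact \ref{centred} completes the proof.
\end{proof}

\begin{proof}[Proof of K3]
Take $k=2$ above, and let $W=U[\FE\times\Col(\go,\gl_0)]$. In $W$ we have $\gth=\aleph_1$ and $\gl=\aleph_2$. A name for a Boolean algebra on $\gl$ involves only a closed set of at most $\gl$ coordinates of the special iteration. The restricted iteration and the name are coded by a subset of $\gl$, and so they are in $W$. Thus it is enough to treat a special iteration $\FS\in W$ of size at most $\gl$, which we regard as a subset of $\gl$.

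By Fact \ref{tame} we need only show, in $W[\FS]$, that any injective sequence $\seq{t_\ga:\ga<\gl}$ of subsets of $\gth$ has an irredundant subsequence of length $\gl$. If there are $\gl$ many traces on a countable ordinal, we pass to these. So we may assume that one of the following holds.

\smallskip\noindent Case A: All the $t_\ga$ are subsets of $\go$.

\noindent Case B: The set $Z$ of proper initial segments of the $t_\ga$ has size less than $\gl$.
\smallskip

Write $j(\FE)=\FE\times\FE^*$, and force over $W[\FS]$ with $\FC^*\times\FC^{**}\times\FE^*\times\FT$. Let $W^*=W[\FC^*\times\FC^{**}\times\FE^*]$. In $W^*[\FT]$ the embedding lifts to $j:W\to j(W)$. Since $|\FS|\le\gl$, both $\FS$ and $j\res\FS$ are in $j(W)$. The coordinates of $j(\FS)$ in the range of $j$ form a closed set, because each stage mentions at most $\gth$ others. The restriction of $j(\FS)$ to this set is a copy of $\FS$. By Fact \ref{reorder}, Lemma \ref{omega1} and Fact \ref{Y}(1), the quotient is Y-c.c.\ in $j(W)[\FS]$. Force with it and lift $j$ to $W[\FS]$. Let $b$ be the entry with index $\gl$ in $j(\seq{t_\ga:\ga<\gl})$.

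The model $W^*$ is $\gl$-mild over $N_1[\FR_2\times\FC^*\times j(\FC_3)\times j(\FE)\times\Col(\go,\gl_0)]$. The generic for this forcing is in $j(W)$, and its nice names for $\gth$-sequences are in $M$. So every $\gth$-sequence of ordinals in $W^*$ is in $j(W)$. It follows that $\FS$ is c.c.c.\ in $W^*$, and that all subsets of $\gth$ in $W[\FS]$ are in $j(W)[\FS]$. In particular $W^*[\FS]$ is a $\gth$-c.c.\ extension of $U[\FC^{**}]$, where $\FT$ is $\gth$-closed and $2^\nu\ge\gl$.

We claim that there is a countable $Y\in W^*[\FS]$ with the following property: whenever $a\subseteq b\subseteq c$ with $a,c\in W[\FS]$, some $y\in Y$ has $a\subseteq y\subseteq c$. In Case A, Fact \ref{Y}(3) gives such a $Y$ in $j(W)[\FS]$. It is in $W^*[\FS]$ because $\FT$ adds no reals. In Case B the proper initial segments of $b$ are in $j(Z)=Z$. So $b\in j(W)[\FS]$ by Fact \ref{Y}(2), and $b\in W^*[\FS]$ by Lemma \ref{split}(2). Take $Y=\{b\}$.

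By the $\gl$-c.c., an enumeration $\seq{y_n:n<\go}$ of $Y$ is added to $W[\FS]$ by a part of $\FC^*\times\FC^{**}\times\FE^*$ which has size less than $\gl$. Let $X\in W[\FS]$ consist of the sets $\{\zeta:p\Vdash\zeta\in\dot y_n\}$, for $n<\go$ and $p$ in that part. Then $|X|<\gl$. Also $X$ has the property stated for $Y$, since any true inclusion $a\subseteq y_n\subseteq c$ is forced by some $p$.

As $j(X)=X$, elementarity gives unboundedly many $\gb<\gl$ with this property: whenever $a\subseteq t_\gb\subseteq c$ with $a,c\in\seq{X\cup\{t_\ga:\ga<\gb\}}$, some $x\in X$ lies between $a$ and $c$. Choose $\gl$ many such $\gb$ in increasing order, with each $t_\gb$ outside the algebra generated by $X$ and the earlier choices. By Fact \ref{interp} the chosen sets are irredundant.
\end{proof}

\subsection{Joining two blocks}

Let $\chi=\beth_\go(\gl_5)$. We use the following consequence of Laver's proof \cite{La}; the lifting argument is written out in \cite[Section 6]{CS}. In some $\chi^+$-closed extension of $V$ there is an embedding $j:V\to M$ with critical point $\gk$ and $j(\gk)>\chi$, such that $M$ is closed under $\chi$-sequences in that extension. Stage $\gk$ of the image of Laver's iteration is our block, with the same generic, and there is no other nontrivial stage in $[\gk,\chi]$. In particular $V$ and $M$ have the same $H(\chi^+)$. We fix this $j$ for the rest of the paper.

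\begin{definition}
A cardinal $\gb<\gk$ is {\bf prepared} if the following hold.
\begin{enumerate}
\item Laver's iteration up to $\gb$ has size $\gb$, and stage $\gb$ is a block on inaccessibles $\gb<\gl^\gb_0<\dots<\gl^\gb_5<\gk$.
\item The next nontrivial stage is above $\gl^\gb_5$.
\item K1, K2 and K3 hold in $V$ for $\gb,\gl^\gb_0,\dots,\gl^\gb_5$.
\end{enumerate}
\end{definition}

Thus $\gk$ is prepared in $M$, with $\gl^\gk_k=\gl_k$. We put a superscript $\gb$ on the models and posets which make up the block at $\gb$. For prepared $\gb$ let
\[
 \FC(\gb)=\Add(\gl^\gb_4,\gl_0)^{N^\gb_4},\qquad
 \FQ(\gb)=\FR(\FC(\gb),\gl^\gb_5,\gl_0,\mathrm{id})^N .
\]
By the Knaster argument used above, $\FC(\gb)$ is $\gl^\gb_5$-c.c.\ in $N^\gb_5[\FE^\gb]$. It remains so in $N$, which has the same $\gl^\gb_5$-sequences. We give $\FQ(\gb)$ its separative preorder. Notice that $\FQ(\gb)$ collapses $\gk$ itself.

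\begin{lemma}\label{join}
For prepared $\gb$, the poset $\FQ=\FQ(\gb)$ has the following properties in $V$.
\begin{enumerate}
\item[Q1.] $\FQ$ is separative and $\gl^\gb_4$-dense.
\item[Q2.] Let $\FL$ be $\gl^\gb_1$-c.c., $\gl^\gb_1$-centred, and of size at most $\gl^\gb_3$. Then $\FL\times\FQ$ forces that $\gl^\gb_1,\dots,\gl^\gb_5,\gl_0,\gl_1$ are consecutive cardinals, and that $\Ir$ holds at $\gl^\gb_3$, $\gl^\gb_4$, $\gl^\gb_5$, $\gl_0$ and $\gl_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma \ref{robust} to $W=V[\FL\times\FQ]$ four times, with the data below.
\[
\begin{array}{c|c|c|c|c|c|c}
\gl&\gth&\text{ground}&\FR&\FC^-&\FC^+&\text{small poset}\\ \hline
\gl^\gb_4&\gl^\gb_3&N^\gb_3&\FR^\gb_4&\FE^\gb&\FC^\gb_5&\FL\\
\gl^\gb_5&\gl^\gb_4&N^\gb_4&\FR^\gb_5&\FE^\gb&\FC(\gb)&\FL\\
\gl_0&\gl^\gb_5&N&\FQ&\text{trivial}&\FC_1\times\FE&\FL\\
\gl_1&\gl_0&N&\FR_1&\FE&\FC_2&\FL\times\FQ
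\end{array}
\]
In each row, split the remaining Mitchell forcings as in M2. Everything not displayed is then $\gl$-closed in the model where it is defined, which gives mildness. The small poset has size less than $\gl$, so it lies in the extension by $\FR\times\FC^-\times\FC^+$. It is $\gth$-c.c.\ there. In the first row this is inherited from $V$, and in the next two $|\FL|<\gth$. In the last row $\FL\times\FQ\times\FC_1\times\FE$ is $\gl_0$-Knaster in $N$, and Easton's lemma applies.

The first row with $\FL$ trivial shows that $V[\FQ]$ has the same ${<}\gl^\gb_4$-sequences as an inner model of $V$. This gives Q1. Hence $\FQ$ adds no subsets of $\gl^\gb_3$ to $V[\FL]$. So $\gl^\gb_1,\gl^\gb_2,\gl^\gb_3$ remain consecutive cardinals, and $\Ir(\gl^\gb_3)$ holds by K2 and Fact \ref{centred}.
\end{proof}

We also put $\FQ(0)=\Col(\go,\gl_0)$.

\section{The Radin extension}

We now force over $V$ with a supercompact version of Radin's forcing \cite{Ra}. Interleaving other posets, and guiding them by a master condition, is the method of Foreman and Woodin \cite{FW}. Collapsing the generic points themselves is also done, for a Prikry sequence, in \cite{six}. Our proofs follow the usual ones for Radin forcing (see \cite{Gi}), and we give them in full.

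\subsection{Measure sequences}

Let $H=V_{\gl_0}\cap N$. This set has size $\gl_0$, is closed under ${<}\gk$-sequences in $V$, and includes every $\FQ(\gb)$.

Call $x\prec(H,\in)$ {\bf good} if $\gk\in x$, the set $\ga=x\cap\gk$ is a prepared cardinal, $|x|=|x\cap\gl_0|=\gl^\ga_0$, and for each prepared $\gb<\ga$ the poset $\FQ(\gb)\cap x$ satisfies Q1 and Q2 with $\gl^\ga_0,\gl^\ga_1$ in place of $\gl_0,\gl_1$. A member of $x$ of size less than $\gk$ is a subset of $x$, and so is its power set. By Lemma \ref{join}, $j[H]$ is good in $M$, because $j(\FQ(\gb))\cap j[H]$ is a copy of $\FQ(\gb)$.

\begin{definition}
We define {\bf points} $v=(x_v,\seq{U_i:i<o})$ by recursion on $\gk_v=x_v\cap\gk$. We require that $x_v$ is good and $o<\gk$. Each {\it measure} $U_i$ is a $\gk_v$-complete ultrafilter on
\[
 D_v=\{(w,r)\in x_v: w\text{ is a point and }r\in\FQ(\gk_w)\},
\]
and the following hold.
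\begin{enumerate}
\item[U1.] For $a\in x_v$ we have $\{(w,r):a\in x_w\}\in U_i$. If $A_a\in U_i$ for all $a\in x_v$, then $\{(w,r):\forall a\in x_w\ (w,r)\in A_a\}\in U_i$.
\item[U2.] If $E_w$ is dense and open in $\FQ(\gk_w)\cap x_v$ for each point $w\in x_v$, then $\{(w,r):r\in E_w\}\in U_i$.
\item[U3.] For $A\subseteq D_v$, the set $\{(w,r):A\cap x_w\text{ is in every measure of }w\}$ is in $U_i$ if and only if $A\in U_{i'}$ for all $i'<i$.
\end{enumerate}
\end{definition}

All points belong to $H$. We write $\gl^v_k$ for $\gl^{\gk_v}_k$. A set $A\subseteq D_v$ is {\it open} if it is closed under strengthening the second coordinate within $x_v$. Let $F_v$ be the family of open sets which lie in every measure of $v$. If $v$ has no measures then $\emptyset\in F_v$. By U3, if $A\in F_v$ then $\{(w,r):A\cap x_w\in F_w\}\in F_v$.

\begin{lemma}\label{top}
There is a sequence $\seq{U_i:i<\gl_4}$ of $\gk$-complete ultrafilters which satisfies U1--U3 with $H$ in place of $x_v$.
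\end{lemma}

\begin{proof}
Suppose that $U_{i'}$ has been defined for $i'<i$. Let
\[
 \hat u_i=\bigl(j[H],\seq{\{j[A]:A\in U_{i'}\}:i'<i}\bigr).
\]
This is a copy of $(H,\seq{U_{i'}:i'<i})$ under $j\res H$, and $V$ and $M$ have the same subsets of $H$. So $\hat u_i$ is a point in $M$. There are only $2^{\gl_0}=\gl_3$ assignments $E$ as in U2. In $M$ the poset $j(\FQ)(\gk)$ is separative and $\gl_4$-dense, so it has a condition $r_i$ lying in every $j(E)_{\hat u_i}$. Put
\[
 U_i=\{A:(\hat u_i,r_i)\in j(A)\}.
\]
U1 holds because the first coordinate of $\hat u_i$ is $j[H]$. U2 holds by the choice of $r_i$, and U3 holds because $j(A)\cap j[H]=j[A]$. The sequence and its initial segments are in $V$, by the closure of the forcing which adds $j$.
\end{proof}

The filters $\bigcap_{i<\rho}U_i$ form a decreasing sequence of subsets of a set of size $\gl_3$. So we may fix a repeat point, that is a nonzero $\rho<\gl_4$ with $\bigcap_{i<\rho}U_i\subseteq U_\rho$. Let $u=(H,\seq{U_i:i<\rho})$. We apply the notation for points to $u$, with $x_u=H$.

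\subsection{The forcing}

Let $v$ be a point or $u$, and let $\gb<\gk_v$ be prepared or zero. A condition in $\FP(\gb,v)$ is a sequence
\[
 p=\seq{q_0,v_0,A_0,\ q_1,v_1,A_1,\ \dots,\ q_n,v_n,A_n}
\]
in which $v_n=v$, the other $v_i$ are points, and the following hold.
\begin{enumerate}
\item $A_i\in F_{v_i}$, $q_0\in\FQ(\gb)$, and $q_{i+1}\in\FQ(\gk_{v_i})$.
\item Both $\gb$ and the initial segment of $p$ ending with $q_i$ belong to $x_{v_i}$, and to $x_w$ for every $(w,r)\in A_i$.
\end{enumerate}
The {\bf stem} of $p$ is its initial segment $s$ ending with $q_n$, and we write $p=(s,v,A_n)$. For $A\in F_v$ let $A_s=\{(w,r)\in A:s\in x_w\}$. We put $p'\le p$ if the following hold.
\begin{enumerate}
\item Each $v_i$ occurs in $p'$, with a subset of $A_i$.
\item The first entry of $p'$ extends $q_0$. For $i<n$, the member of $\FQ(\gk_{v_i})$ following $v_i$ in $p'$ extends $q_{i+1}$.
\item Suppose that $w,B,r$ are consecutive entries of $p'$ with $w$ a new point, and that $v_i$ is the first old point after $w$. Then $(w,r)\in A_i$ and $B\subseteq A_i$.
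\end{enumerate}
This relation is transitive because the $A_i$ are open. An extension is {\bf direct} if it has no new points. Any $(w,r)\in A_i$ with $A_i\cap x_w\in F_w$ can be inserted just before $v_i$, after shrinking $A_i$ to fit the new initial segment.

Two properties are immediate.
\begin{enumerate}
\item[P1.] Stems belong to $x_v$, and finitely many conditions with the same stem have a lower bound. So for a point $v$, the poset $\FP(\gb,v)$ is $\gl^v_0$-centred and has size at most $\gl^v_3$.
\item[P2.] If $w\neq v$ occurs in $p$, then $\FP(\gb,v)$ below $p$ is the product of $\FP(\gb,w)$ and $\FP(\gk_w,v)$ below the two halves of $p$.
\end{enumerate}

\begin{lemma}\label{prikry}
Let $p\in\FP(\gb,v)$.
\begin{enumerate}
\item Every statement $\varphi$ is decided by a direct extension of $p$.
\item If $\gb\ne0$, any $\gl^\gb_3$ statements are decided by a single direct extension of $p$. Hence $\FP(\gb,v)$ adds no subsets of $\gl^\gb_3$.
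\end{enumerate}
\end{lemma}

\begin{proof}
For conditions of a given length, the first part implies the second. The tuples $(q_0,\dots,q_n)$ range over a product of separative posets. By Q1 each factor is $\gl^\gb_4$-dense, and each later factor is $\mu^+$-dense for a cardinal $\mu$ bounding the sizes of the earlier ones. So the product is $\gl^\gb_4$-dense. For each statement, the tuples which occur in a direct extension deciding it form a dense open set below the tuple of $p$. Take a tuple in all these sets, and intersect the corresponding sets $A_i$.

It is enough to prove the first part for $n=0$. If $n>0$, factor at $w=v_{n-1}$ by P2. After forcing with the upper factor, $\varphi$ has a truth value which is a subset of the lower factor. By the second part, a direct extension of the upper half of $p$ decides this subset. Then we apply the induction hypothesis to the lower half.

So let $p=(q,v,A)$. Say that a stem $s$ {\it favours} $\psi$ if some $(s,v,A')$ forces $\psi$. This is preserved by strengthening the last entry of $s$. Put
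\[
 X(s,\psi)=\{(w,r)\in D_v:\ s^\frown\seq{w,B,r}\text{ is a stem favouring $\psi$ for some }B\}.
\]
We shrink $A$ so that the following hold for all stems $s$ and for $\psi\in\{\varphi,\neg\varphi\}$.
\begin{enumerate}
\item[(a)] If $s$ favours $\psi$ then $(s,v,A_s)$ forces $\psi$.
\item[(b)] If $(w,r)\in A_s$, and $s^\frown\seq{w,B,r'}$ favours $\psi$ for some $r'\le r$, then $s^\frown\seq{w,B,r}$ favours $\psi$.
\item[(c)] If $X(s,\psi)$ is in no measure of $v$ then it is disjoint from $A_s$.
\end{enumerate}
We get (a) by diagonal intersection. For (b), each $w$ has at most $\gl^w_3$ relevant triples $(s,B,\psi)$, and each triple asks that $r$ lie in a dense open set. So Q1 and U2 apply. Once (b) holds, the set $A_s\setminus X(s,\psi)$ is open, and another diagonal intersection gives (c).

\begin{claim}
If $X(s,\psi)$ is in some measure $U_i$ of $v$, then $s$ favours $\psi$.
\end{claim}

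\begin{proof}
Choose a witness $B(w,r)$ for each $(w,r)\in X(s,\psi)$. Let $B^*$ be the set of pairs which belong to $B(w,r)$ for $U_i$-almost all $(w,r)$. By U1, $B^*$ is open and $B(w,r)=B^*\cap x_w$ almost everywhere. By U3, $B^*\in U_{i'}$ for all $i'<i$. Define open sets
\begin{align*}
 Y&=\{(w,r): s^\frown\seq{w,B^*\cap x_w,r}\text{ is a stem favouring }\psi\},\\
 Y^-&=\{(w,r)\in B^*: B^*\cap x_w\in F_w\},\\
 Y^+&=\{(w,r): Y\cap x_w\text{ is in some measure of }w\}.
\end{align*}
Then $Y\in U_i$. By U3, $Y^-$ is in all earlier measures and $Y^+$ is in all later ones. So $A^*=A_s\cap(Y^-\cup Y\cup Y^+)\in F_v$. We show that $(s,v,A^*)$ forces $\psi$.

Let $p'$ extend this condition. List the points of $p'$ which come after those of $s$ as $w_1,\dots,w_m,w_{m+1}=v$. For $l\le m$ let $r_l$ be the member of $\FQ(\gk_{w_l})$ following $w_l$. Let $k$ be least with $(w_k,r_k)\notin Y^-$, or $k=m+1$ if there is no such index.

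We may assume that $k\le m$ and $(w_k,r_k)\in Y$. Otherwise $Y\cap x_{w_k}$ is in some measure of $w_k$, and we can insert a pair from $Y$ just before $w_k$.

Now intersect the sets attached to $w_1,\dots,w_k$ with $B^*$. By the definitions of $Y^-$ and $Y$ the result is a condition. It extends $(s',v,A_{s'})$, where $s'=s^\frown\seq{w_k,B^*\cap x_{w_k},r_k}$. By (a) it forces $\psi$.
\end{proof}

Some extension of $(q,v,A)$ forces $\psi$, where $\psi$ is $\varphi$ or $\neg\varphi$. If its stem has the form $s^\frown\seq{w,B,r}$, then $(w,r)\in A_s\cap X(s,\psi)$. By (c) and the claim, $s$ favours $\psi$. Repeating this step, we find $q'\le q$ such that the stem $\seq{q'}$ favours $\psi$. This gives the required direct extension.
\end{proof}

\begin{lemma}\label{regular}
$\FP(0,u)$ forces that $\gk$ is regular.
\end{lemma}

\begin{proof}
Let $p=(s_0,u,A)$ force that $\dot f:\gamma\to\gk$, where $\gamma<\gk$. Put $g(s,\xi)=\zeta$ if some extension of $p$ with stem $s$ forces $\dot f(\xi)=\zeta$. By completeness and U1, we may assume that in this case $(s,u,A_s)$ forces $\dot f(\xi)=\zeta$.

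Let $X$ be the set of pairs $(w,r)$ with the following property: $(s_0,w,A\cap x_w)$ is in $\FP(0,w)$, and for each $\xi<\gamma$ the conditions whose stem $s$ satisfies $g(s,\xi)<\gk_w$ are dense below it. In $M$ the poset $\FP(0,\hat u_\rho)$ is a copy of $\FP(0,u)$ under $j\res H$, and $j(g)(j(s),\xi)=g(s,\xi)<\gk$. So $X\in U_\rho$. As $\rho$ is a repeat point, $A\in U_\rho$ as well.

Insert a pair $(w,r)\in X\cap A$ into $p$. Given $\xi<\gamma$ and any further extension, we can extend its part in $\FP(0,w)$ to have a stem $s$ with $g(s,\xi)<\gk_w$. The whole condition then extends $(s,u,A_s)$. So the range of $\dot f$ is forced to lie in $\gk_w$.
\end{proof}

\subsection{The cardinals of the extension}

Let $G$ be generic for $\FP(0,u)$, and order the points occurring in $G$ by their ordinals $\gk_w$. By density, if $w$ has measures then $x_w$ is the union of the earlier sets $x_{w'}$, and the same is true of $u$. If $w$ has no measures then its set is empty in some condition of $G$, so $w$ is the first point or has an immediate predecessor. Hence the $\gk_w$ form a closed unbounded subset of $\gk$, whose limit points come from the $w$ with measures. Let $w_0$ be the first point, and let $w^+$ be the successor of $w$.

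Below a condition in $G$, the poset $\FP(0,w_0)$ is a copy of $\Col(\go,\gl^{w_0}_0)$. By K1 it forces $\aleph_1=\gl^{w_0}_1$ and $2^{\aleph_1}=\gl^{w_0}_3$. In that extension choose a special iteration $\FS$ of length $2^{\aleph_1}$ which forces $\Ir(\aleph_1)$. Let
\[
 V^*=V[G][\FS].
\]

For each $w$ let $\FL_w=\FP(0,w)*\dot\FS$, taken below a suitable condition in $G$. It is $\gl^w_1$-c.c., $\gl^w_1$-centred, and of size at most $\gl^w_3$. If $w\ne w_0$ it is even $\gl^w_0$-centred, by P1 and because $|\FS|<\gk_w$. By P2, $V^*$ is an extension of $V$ by
\[
 \FL_w\times\bigl(\FQ(\gk_w)\cap x_{w^+}\bigr)\times\FP(\gk_{w^+},u).
\]
The first two factors have size at most $\gl^{w^+}_0$. So by Lemma \ref{prikry}, every subset of $\gl^{w^+}_1$ in $V^*$ is added by them. By Q1, every subset of $\gl^w_3$ is added by $\FL_w$ alone.

\begin{lemma}\label{final}
In $V^*$ the cardinal $\gk$ is inaccessible, and the following hold below $\gk$.
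\begin{enumerate}
\item Every uncountable limit cardinal $\mu$ is strong limit, and $2^\mu=2^{\mu^+}=\mu^{+3}$.
\item $\Ir(\gl)$ holds for every infinite $\gl$ which is not the successor of an uncountable limit cardinal.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $x_{w^+}$ is good, Q2 shows that
\[
 \gl^w_1,\ \gl^w_2,\ \gl^w_3,\ \gl^w_4,\ \gl^w_5,\ \gl^{w^+}_0,\ \gl^{w^+}_1
\]
are consecutive cardinals, with $\Ir$ holding at the last five. We have $\Ir(\gl^w_2)$ by K2 and Fact \ref{centred} if $w\ne w_0$, and by K3 if $w=w_0$. Also $\gl^{w_0}_1=\aleph_1$, and $\Ir(\aleph_1)$ holds by the choice of $\FS$.

Counting $\FL_w$-names gives $2^{\gl^w_1}=\gl^w_3$. With Lemma \ref{regular}, this shows that $\gk$ is inaccessible.

Let $w$ have measures, and put $\mu=\gk_w$. Then $\mu$ is the supremum of the earlier $\gl^{w'}_1$, so it is a strong limit cardinal. The set $x_w$ is a union of at most $\mu$ sets of size less than $\mu$, so $\mu^+=\gl^w_1$. By K1, $2^\mu=2^{\mu^+}=\gl^w_3=\mu^{+3}$.

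The cardinals we have mentioned are all the uncountable cardinals below $\gk$. At $\aleph_0$ and at the limit cardinals, $\Ir$ holds by Fact \ref{tame}.
\end{proof}

\section{Conclusion}

\begin{theorem}[Main Theorem]
Suppose that ZFC is consistent with the existence of three supercompact cardinals and two inaccessible cardinals above them. Then ZFC is consistent with the following statement about all infinite Boolean algebras $B$.
\begin{enumerate}
\item If $|B|$ is not the successor of a singular cardinal, then $B$ has an irredundant subset $A$ with $|A|=|B|$.
\item If $|B|$ is the successor of a singular cardinal, then $B$ has an irredundant subset $A$ with $|A|^+=|B|$ and $2^{|A|}=2^{|B|}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call the supercompact cardinals $\gk<\gl_2<\gl_3$ and the inaccessibles $\gl_4<\gl_5$. Choose inaccessibles $\gl_0<\gl_1$ between $\gk$ and $\gl_2$. Build $V^*$ and cut it off at its least inaccessible cardinal, which is at most $\gk$. In the resulting model of ZFC every uncountable limit cardinal is singular, so Lemma \ref{final} gives the first clause. If $|B|=\mu^+$ with $\mu$ singular, apply $\Ir(\mu)$ to a subalgebra of size $\mu$ and use $2^\mu=2^{\mu^+}$.
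\end{proof}

In particular every infinite $B$ has $2^{|B|}$ subalgebras in this model, as in \cite{CS}. A ZFC construction answering Monk's problem would have to produce, in this model, an algebra whose size is the successor of a singular cardinal. We have not been able to remove that exception, or to show that it is necessary. Whether $\Ir(\gl)$ can hold for all infinite $\gl$ at once is left open.

\end{document}
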